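# The Competitive Ratio of Online Preemptive Open Shop Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an open shop, each job needs a given amount of processing on each of $m$ machines, in any order but never on two machines at once. We study preemptive makespan minimization when jobs arrive over time and are unknown until they arrive. Chen, Vestjens, and Woeginger [J. Comb. Optim. '98] showed that the optimal competitive ratio on two machines is $5/4$. For an arbitrary number of machines, the best guarantee known to us was the factor $2$ of generic methods.

We determine the optimal competitive ratio for every $m$. It equals $1+(1-1/m)^m$, which is below $1+1/e\approx 1.368$. The upper bound is deterministic and runs in polynomial time, and the lower bound holds even against randomized algorithms.

We also determine the effect of faster machines: if the online algorithm runs at speed $\sigma\ge1$, then the optimal ratio is $\max\{1,\,1/\sigma+(1-1/m)^m\}$.

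## 1 Introduction

An *open shop* consists of $m\ge2$ machines and $n$ jobs, where job $j$ has an *operation* of size $p_{ij}\ge0$ on each machine $i$. The operations of a job may be processed in any order. At any time a machine processes at most one job, and a job is processed by at most one machine. The goal is to minimize the *makespan*, the time at which the last operation completes. We allow *preemption*, so an operation may be interrupted and resumed later. This is one of the basic models of scheduling theory, and it is the continuous analogue of edge coloring a bipartite multigraph.

The offline problem is well understood. Gonzalez and Sahni [9] showed in 1976 that the optimal makespan is the maximum of all machine loads and job lengths. If job $j$ only becomes available at a *release date* $r_j$, then an optimal schedule can be found by linear programming, as shown by Cho and Sahni [7].

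In the *online* problem, the algorithm learns of job $j$, including the sizes of its operations, at time $r_j$. It is *$c$-competitive* if on every instance its (expected) makespan is at most $c$ times the offline optimum $\mathrm{OPT}$. The *optimal competitive ratio* is the infimum of all $c$ for which a $c$-competitive algorithm exists.

Chen, Vestjens, and Woeginger [4] proved that the optimal ratio for $m=2$ is $5/4$. Liu, Chu, Xu, and Zheng [12] refined this result for bounded operation sizes, again on two machines. For $m\ge3$ we know only of guarantees from generic methods. Scheduling the jobs in batches is $2$-competitive by a theorem of Shmoys, Wein, and Williamson [15]. Greedy schedules are $2$-competitive as well, but they can lose a factor $2-1/m$ even if all jobs arrive at time $0$ [2]. This leaves two questions: what is the optimal ratio for $m\ge3$, and does it stay bounded away from $2$ as $m$ grows?

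**The optimal ratio.** We answer both questions. Throughout the paper we write
$$\gamma_m:=\Big(1-\frac1m\Big)^m .$$
This sequence increases with $m$ and converges to $1/e$.

**Theorem 1.1** (Sections 3 and 4). *For every $m\ge2$, the optimal competitive ratio of preemptive open shop scheduling with release dates on $m$ machines is $1+\gamma_m$, for both deterministic and randomized algorithms.*

The first values are $5/4$, $35/27$, and $337/256$. Our algorithm attains $1+\gamma_m$ exactly if machines may be time-shared between jobs. In the standard model, which allows only finitely many preemptions, it attains $1+\gamma_m+\varepsilon$ for any $\varepsilon>0$. The number of preemptions and of arithmetic operations is polynomial in $n$, $m$, and $1/\varepsilon$.

We also consider the more general variant in which each operation has its own release date, so that the algorithm never knows whether it has seen all of a job. For this variant we get below $2$, but we do not obtain a tight bound.

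**Theorem 1.2** (Section 5). *If operations are released separately, then for every $\varepsilon>0$ there is a deterministic $\big(\frac{e}{e-1}+\varepsilon\big)$-competitive algorithm on any number of machines.*

**Faster machines.** In the resource augmentation model [11], the online algorithm works at speed $\sigma\ge1$ and is compared with the optimum at speed $1$. We prove Theorem 1.1 in this more general form.

**Theorem 1.3** (Sections 3 and 4). *For every $m\ge2$ and $\sigma\ge1$, the optimal competitive ratio at speed $\sigma$ is*
$$c(m,\sigma):=\max\Big\{1,\ \frac1\sigma+\gamma_m\Big\},$$
*for both deterministic and randomized algorithms.*

Thus the optimal ratio is $1$ if and only if $\sigma\ge m^m/(m^m-(m-1)^m)$. In particular, speed $e/(e-1)$ suffices on any number of machines.

### 1.1 Techniques

The online algorithm does not know which machine will turn out to be the bottleneck. While a job runs on one machine, it may keep other machines idle, and any of these may later receive a large amount of work. We therefore need to limit the idle time of all machines simultaneously. Our algorithm combines three rules.

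**Proportional shares.** Each job offers each machine a fixed share of its time, proportional to the size of its operation on that machine. If all offers were accepted, then every job would run without interruption from its release. The shares decouple the machines: each machine can decide by itself which offers to accept, and no job is ever asked for more time than it has.

**Highest level first.** A machine that is offered more than it can process must slow down some operations. The danger is that it later idles while waiting for one of them. We avoid this with the level rule of Muntz and Coffman [13], measuring the *level* of an operation by the time it would still need at its full share. Under this rule, a machine that slows down an operation stays fully busy until that operation completes. Hence, whenever a machine has spare capacity, all its pending operations have received their full share ever since their release.

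**Using spare capacity.** The first two rules suffice for the ratio $1+1/e$. To obtain the exact ratio for each $m$, we let jobs and machines with spare capacity use it greedily. Then a machine with spare capacity only waits for jobs that are fully busy, and there are at most $m-1$ of those. What remains is to maximize the backlog that $m-1$ jobs can leave on one machine. The inequality of arithmetic and geometric means shows that the worst job lengths form a geometric sequence with ratio $1-1/m$. This sequence also yields the lower bound.

### 1.2 Further Related Work

We refer to Sgall [14] for a survey of online scheduling. On identical parallel machines, preemptive makespan minimization with jobs arriving over time has a $1$-competitive algorithm [10]. For two-machine open shops, the optimal deterministic ratio rises to $3/2$ if preemption is forbidden or if operation sizes are not revealed on arrival [4]. A recent preprint [16] proves the conjectured ratio $2-1/m$ for greedy non-preemptive schedules without release dates.

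In a different online model, jobs are presented one by one, and each must be scheduled completely before the next one is shown. There the optimal ratio for preemptive open shops is $4/3$ on two machines [6] and $27/19$ on three machines [1]. For identical parallel machines it is $m^m/(m^m-(m-1)^m)$, by a result of Chen, van Vliet, and Woeginger [5]. Their lower bounds [3, 5] use the same geometric sequence of job lengths as ours.

## 2 Preliminaries

**Notation.** We write $\ell_j:=\sum_i p_{ij}>0$ for the *length* of job $j$. We ignore operations of size $0$ and denote the others by pairs $(i,j)$. Release dates are nonnegative.

**A bound on the optimum.** Let
$$\Lambda:=\max\Big\{\max_j\,(r_j+\ell_j),\ \ \max_{i,j}\Big(r_j+\sum_{k:\,r_k\ge r_j}p_{ik}\Big)\Big\}.\tag{1}$$
A job runs on one machine at a time, and a machine runs one job at a time. Hence $\Lambda\le\mathrm{OPT}$. We will compare our algorithms with $\Lambda$.

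**Fractional schedules.** A *fractional schedule at speed $\sigma$* assigns a rate $x_{ij}(t)\ge0$ to each operation at each time $t\ge 0$. The rates change at finitely many times and are constant on the half-open intervals $[a,b)$ between them. We require $x_{ij}(t)=0$ for $t<r_j$, and
$$\sum_j x_{ij}(t)\le\sigma\ \text{ for all }i,\qquad \sum_i x_{ij}(t)\le\sigma\ \text{ for all }j,\qquad \int_0^\infty x_{ij}(t)\,dt=p_{ij}.$$
A machine or job is *saturated* at time $t$ if its rates sum to $\sigma$. The *remaining size* of an operation is $y_{ij}(t):=p_{ij}-\int_0^t x_{ij}(s)\,ds$. The operation is *alive* at time $t$ if $r_j\le t$ and $y_{ij}(t)>0$.

Fractional schedules are related to ordinary preemptive schedules by the following result.

**Proposition 2.1** (Gonzalez and Sahni [9]). *Consider an open shop without release dates in which all machine loads and job lengths are at most $L$. One can compute in polynomial time a preemptive schedule at speed $1$ with makespan at most $L$ and polynomially many preemptions.*

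Applying this proposition to each interval of constant rates turns a fractional schedule into a preemptive schedule, without increasing the makespan. Online, we do not know in advance when such an interval ends. We therefore execute the fractional schedule with a short delay.

**Lemma 2.2.** *Let $c\le2$. Suppose that an online algorithm computes, on every instance, a fractional schedule at speed $\sigma$ with makespan at most $c\Lambda$. Then for every $\varepsilon\in(0,1]$ an online algorithm computes a preemptive schedule at speed $\sigma$ with makespan at most $(c+2\varepsilon)\Lambda$. It uses $O(N/\varepsilon)$ calls to Proposition 2.1, where $N$ is the number of distinct release dates.*

*Proof.* Let $\Lambda(\tau)$ be the value of $\Lambda$ for the part of the instance released by time $\tau$. This is nondecreasing in $\tau$. Let $\tau_0$ be the first release date, set $\tau_{k+1}:=\tau_k+\varepsilon\Lambda(\tau_k)$, and call $[\tau_k,\tau_{k+1})$ *slot $k$*. The slot lengths are nondecreasing and at most $\varepsilon\Lambda$.

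We simulate the fractional algorithm. In slot $k+1$ we carry out the work that the simulation did in slot $k$. This work is known and released by time $\tau_{k+1}$. On each machine and each job it amounts to at most $\sigma$ times the length of slot $k$. By Proposition 2.1, it fits into slot $k+1$ at speed $\sigma$. Thus we finish at most $2\varepsilon\Lambda$ later than the simulation.

It remains to count the slots in which the simulation does any work. At most $N$ slots contain a release date in their interior. During any other slot $k$, the simulation agrees with its run on the instance released by time $\tau_k$, and that run ends by time $2\Lambda(\tau_k)$. So the slot contains work only if $\tau_k<2\Lambda(\tau_k)$. For each of the $N$ possible released instances, this holds for at most $2/\varepsilon+1$ slots. ∎

## 3 The Online Algorithm

In this section we compute online a fractional schedule at speed $\sigma$ with makespan at most $c(m,\sigma)\Lambda$. By Lemma 2.2, this proves the upper bounds in Theorems 1.1 and 1.3. Section 3.1 describes the algorithm and establishes two properties of unsaturated machines. Section 3.2 derives the makespan bound from them.

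### 3.1 Shares and Levels

We define the *share* and the *level* of an operation $(i,j)$ by
$$\rho_{ij}:=\frac{\sigma\,p_{ij}}{\ell_j}\qquad\text{and}\qquad h_{ij}(t):=\frac{y_{ij}(t)}{\rho_{ij}}.$$
The shares of each job sum to $\sigma$. A machine is *overloaded* if the shares of its alive operations sum to more than $\sigma$.

The algorithm computes rates by Algorithm 1 and keeps them until the next *event*. An event occurs when a job is released, when an operation completes, or when two alive operations with different levels on an overloaded machine reach the same level. Before the first release all rates are $0$.

> **Algorithm 1** $\mathtt{Rates}$: Given the alive operations and their levels, returns the rates to be used until the next event. All other operations get rate $0$.
>
> 1. **for** each machine $i$ **do**
> 2. &emsp; $f:=\sigma$
> 3. &emsp; partition the alive operations on $i$ into classes of equal level
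> 4. &emsp; **for** each class $G$, in order of decreasing level, **do**
> 5. &emsp;&emsp; $\lambda:=\min\{1,\ f/\rho(G)\}$, where $\rho(G)$ is the total share of $G$
> 6. &emsp;&emsp; $x_{ij}:=\lambda\rho_{ij}$ for all $(i,j)\in G$
> 7. &emsp;&emsp; $f:=f-\lambda\rho(G)$
> 8. **for** each alive operation $(i,j)$, in any order, **do**
> 9. &emsp; increase $x_{ij}$ by $\min\{\sigma-\sum_{j'}x_{ij'},\ \sigma-\sum_{i'}x_{i'j}\}$

After lines 1–7 each machine has total rate at most $\sigma$. The same holds for each job, since no operation exceeds its share. Line 9 preserves both bounds, so the rates are feasible.

An overloaded machine is already saturated after lines 1–7, and line 9 does not change its rates. On such a machine, all operations in a class lose level at the same speed $\lambda$. Moreover, two different levels cannot cross without causing an event. This gives the following property.

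> $(\ast)$ Suppose that a machine is overloaded between two consecutive events, and let $o,o'$ be alive operations on it. If the level of $o'$ is at least the level of $o$ at the first event, then this also holds at the second event.

There are at most $n$ releases and $mn$ completions. A machine can become overloaded only at a release. From one release to the next, or after the last one, the number of distinct levels on a machine does not increase while the machine is overloaded. It decreases at each event of the third kind on this machine. Hence there are $O(mn^2)$ events. As long as some operation is alive, some rate is positive, so another event follows. Thus the algorithm completes all operations and uses polynomially many arithmetic operations.

We call an alive operation *throttled* at time $t$ if $x_{ij}(t)<\rho_{ij}$. The next lemma contains everything that the analysis needs to know about the algorithm.

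**Lemma 3.1.** *Suppose that machine $i$ is not saturated at time $t$. Then*

1. *at most $m-1$ operations on $i$ are alive at time $t$, and*
2. *none of these operations has been throttled at any time up to $t$.*

*Proof.* (1) After line 9 is executed for $(i,j)$, machine $i$ or job $j$ is saturated. This remains true for the rest of the call, since rates only increase. So if $k$ operations on $i$ are alive, then their $k$ distinct jobs are saturated, and the sum of all rates is at least $k\sigma$. Since machine $i$ is not saturated, this sum is less than $m\sigma$. Hence $k\le m-1$.

(2) Let $o$ be an operation on $i$ that is alive at time $t$, and suppose that it was throttled at some time $s\le t$. We may assume that $s$ is the time of an event. Let $H$ be the set of operations on $i$ that are alive at time $s$ and whose level is at least the level of $o$. The class of $o$ received $\lambda<1$ in line 5, so the shares in $H$ sum to more than $\sigma$.

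We claim that at every event in $[s,t]$, all operations in $H$ have level at least the level of $o$. This holds at time $s$. If it holds at some event in $[s,t]$, then all operations in $H$ are alive at this event, because $o$ has positive level. Machine $i$ is therefore overloaded until the next event, and $(\ast)$ carries the claim over to that event.

Applying the claim to the last event in $[s,t]$ shows that machine $i$ is overloaded at time $t$. Then it is saturated, a contradiction. ∎

### 3.2 Bounding the Makespan

The constant $\gamma_m$ enters through the following inequality.

**Lemma 3.2.** *For $1\le k\le m-1$ and $a_1\ge\dots\ge a_{k+1}>0$ we have*
$$a_{k+1}\sum_{j=1}^k\Big(1-\frac{a_{j+1}}{a_j}\Big)\le\gamma_m\,a_1 .$$

*Proof.* Let $g:=(a_{k+1}/a_1)^{1/k}\in(0,1]$ be the geometric mean of the ratios $a_{j+1}/a_j$. Their sum is at least $kg$, so the left hand side is at most $a_1\cdot k\,g^k(1-g)$. This expression is maximized at $g=k/(k+1)$, where it equals $a_1\gamma_{k+1}\le a_1\gamma_m$. ∎

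**Lemma 3.3.** *The fractional schedule computed by the algorithm has makespan at most $c(m,\sigma)\Lambda$.*

*Proof.* Fix a machine $i$ that has at least one operation, and let $C$ be the time at which its last operation completes. Let $t\in[0,C]$ be minimal such that $i$ is saturated throughout $[t,C)$, where $t=C$ is possible. If $t=0$, then $C=\sum_jp_{ij}/\sigma\le\Lambda$ and we are done.

So assume $t>0$. Then there is an interval $[t',t)$, with $t'<t$ and no event in its interior, during which $i$ is not saturated. Let $A$ be the set of jobs $j$ with $r_j<t$ and $y_{ij}(t)>0$. Their operations on $i$ are alive throughout $[t',t)$. By Lemma 3.1, we have $|A|\le m-1$, and each of these operations has received at least its share during $[r_j,t)$. Thus
$$0<y_{ij}(t)\le p_{ij}\Big(1-\frac{\sigma(t-r_j)}{\ell_j}\Big)\qquad\text{for all }j\in A.\tag{2}$$
Let $F$ be the total size of the operations on $i$ that are released at time $t$ or later. Applying (1) to the earliest of them shows that
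$$F=0\qquad\text{or}\qquad t+F\le\Lambda.\tag{3}$$
Since $i$ is saturated throughout $[t,C)$, we have
$$\sigma(C-t)=F+\sum_{j\in A}y_{ij}(t).\tag{4}$$

*The case $A=\emptyset$.* If $F>0$, then (3) and (4) give $C\le t+F\le\Lambda$. If $F=0$, then $C=t$. An operation $(i,j)$ that completes at time $C$ is then alive throughout $[t',t)$, so by Lemma 3.1 it was never throttled. Hence $C\le r_j+\ell_j/\sigma\le\Lambda$.

*The case $A\neq\emptyset$.* Rename the jobs so that $A=\{1,\dots,k\}$ and $r_1\le\dots\le r_k$. Define
$$a_j:=\Lambda-r_j\quad\text{and}\quad b_j:=p_{ij}\quad\text{for }1\le j\le k,\qquad a_{k+1}:=z:=\Lambda-t,\qquad b_{k+1}:=F.$$
From (1) we have $\ell_j\le a_j$ for $j\le k$. From (2) we have $t-r_1<\ell_1/\sigma\le a_1$, which means $z>0$. Thus
$$\Lambda\ge a_1\ge\dots\ge a_{k+1}>0.$$
Moreover,
$$b_j+\dots+b_{k+1}\le a_j\qquad\text{for all }1\le j\le k+1.\tag{5}$$
For $j\le k$ this follows from (1), because all operations counted on the left are released at time $r_j$ or later. For $j=k+1$ it follows from (3) and $z>0$.

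Now define weights $w_0:=0$ and
$$w_j:=1-\frac{\sigma(a_j-z)}{a_j}=1-\sigma+\frac{\sigma z}{a_j}\qquad\text{for }1\le j\le k+1.$$
For $j\le k$ we have $t-r_j=a_j-z$ and $\ell_j\le a_j$, so (2) gives $0<y_{ij}(t)\le w_jb_j$. In particular $w_1>0$. Since the $a_j$ are nonincreasing, we obtain
$$0=w_0<w_1\le\dots\le w_{k+1}=1 .$$
We start from (4), sum by parts, and apply (5) and Lemma 3.2:
$$
\begin{aligned}
\sigma(C-t)&\le\sum_{j=1}^{k+1}w_jb_j
=\sum_{j=1}^{k+1}(w_j-w_{j-1})(b_j+\dots+b_{k+1})\\
&\le\sum_{j=1}^{k+1}(w_j-w_{j-1})\,a_j
=z+\sum_{j=1}^{k}w_j\,(a_j-a_{j+1})\\
&=z+(1-\sigma)(a_1-z)+\sigma z\sum_{j=1}^k\Big(1-\frac{a_{j+1}}{a_j}\Big)\\
&\le\sigma z+(1-\sigma)\,a_1+\sigma\gamma_m\,a_1 .
\end{aligned}
$$
Dividing by $\sigma$ and using $t+z=\Lambda$ yields
$$C\le\Lambda+\Big(\frac1\sigma+\gamma_m-1\Big)a_1 .$$
Since $0<a_1\le\Lambda$, the right hand side is at most $c(m,\sigma)\Lambda$. ∎

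## 4 The Matching Lower Bound

We now prove the lower bounds in Theorems 1.1 and 1.3. They hold even for algorithms that produce fractional schedules.

No algorithm has a ratio below $1$, at any speed: a single job of length $\delta$ released at time $1$ has $\mathrm{OPT}=1+\delta$ and cannot be completed before time $1$. So it remains to prove the bound $1/\sigma+\gamma_m$.

### 4.1 The Instances

Let $q:=1-1/m$, and set $r_j:=1-q^{j-1}$ for $1\le j\le m$. For each machine $v$ we define an instance $I_v$ with $m$ jobs.

- For $1\le j\le m-1$, job $j$ is released at time $r_j$ and has an operation of size $q^{j-1}/m$ on every machine.
- Job $m$ is released at time $r_m$ and has a single operation, of size $z:=q^{m-1}$, on machine $v$.

**Lemma 4.1.** *Each instance $I_v$ has $\mathrm{OPT}=1$.*

*Proof.* Job $1$ has length $1$, so $\mathrm{OPT}\ge1$. By Proposition 2.1, it suffices to give a fractional schedule at speed $1$ with makespan $1$.

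Machine $v$ processes each job $j\le m-1$ at rate $1$ during $[r_j,r_{j+1})$, which has length $q^{j-1}/m$. It processes job $m$ during $[r_m,1)$, which has length $z$.

During $[r_{j+1},1)$, each job $j\le m-1$ runs at rate $1/(m-1)$ on each of the other $m-1$ machines. On each of them it receives $q^j/(m-1)=q^{j-1}/m$ units of processing, as required.

Every job has total rate at most $1$ at all times. Every machine other than $v$ serves at most $m-1$ jobs, each at rate $1/(m-1)$. So the schedule is feasible. ∎

### 4.2 The Unavoidable Backlog

The next lemma shows that on average the machines are behind when the last job arrives, no matter how the first $m-1$ jobs were scheduled.

**Lemma 4.2.** *Consider any schedule at speed $\sigma$, and let $Y_i$ be the total remaining size of jobs $1,\dots,m-1$ on machine $i$ at time $r_m$. Then*
$$\frac1m\sum_{i=1}^m\Big(r_m+\frac{Y_i+z}{\sigma}\Big)\ge\frac1\sigma+\gamma_m .$$

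*Proof.* The first $m-1$ jobs have total length $\sum_{j=1}^{m-1}q^{j-1}=m(1-z)$. By time $r_m$, job $j$ has received at most $\sigma(r_m-r_j)=\sigma(q^{j-1}-z)$ units of processing. Therefore
$$\sum_{i=1}^mY_i\ge m(1-z)-\sigma\big(m(1-z)-(m-1)z\big).$$
Since $(m-1)z/m=\gamma_m$, the average of the $Y_i$ is at least $(1-\sigma)(1-z)+\sigma\gamma_m$. With $r_m=1-z$, the left hand side in the lemma is at least
$$1-z+\frac{(1-\sigma)(1-z)+\sigma\gamma_m+z}{\sigma}=\frac1\sigma+\gamma_m.\qquad∎$$

Now fix a possibly randomized online algorithm at speed $\sigma$. The instances $I_1,\dots,I_m$ are identical before time $r_m$, so the distribution of $(Y_1,\dots,Y_m)$ is the same on all of them. On $I_v$, machine $v$ has $Y_v+z$ units of work left at time $r_m$. The expected makespan on $I_v$ is thus at least $r_m+(\mathbb E[Y_v]+z)/\sigma$.

Taking expectations in Lemma 4.2 shows that this is at least $1/\sigma+\gamma_m$ for some $v$. The choice of $v$ depends on the algorithm but not on its random bits. Together with Lemma 4.1, this completes the proofs of Theorems 1.1 and 1.3.

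The same construction shows how well (1) approximates the offline optimum.

**Corollary 4.3.** *Every instance on $m$ machines satisfies $\mathrm{OPT}\le(1+\gamma_m)\Lambda$, and some instance satisfies this with equality.*

*Proof.* The inequality follows from Lemma 3.3 with $\sigma=1$ and Proposition 2.1. For equality, take jobs $1,\dots,m-1$ as above, and release at time $r_m$ one copy of job $m$ for each of the $m$ machines. This instance has $\Lambda=1$, and Lemma 4.2 gives $\mathrm{OPT}\ge1+\gamma_m$. ∎

## 5 Separately Released Operations

Suppose now that each operation $o$ has its own release date $r_o$, at which its size $p_o$ is revealed, and that $\sigma=1$. The shares from Section 3 cannot be computed in this setting, because the length of a job is unknown.

Jobs and machines now play symmetric roles, and we call both *resources*. We redefine $\Lambda$ as the maximum, over all resources $u$ and all operations $o$ of $u$, of $r_o$ plus the total size of the operations of $u$ released at time $r_o$ or later. Again $\Lambda\le\mathrm{OPT}$, and Lemma 2.2 holds with the same proof.

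The algorithm always aims to finish all known operations at the same moment. This rule is known from coflow scheduling [8].

> **Algorithm 2** Executed at each release date $a$. Returns the rates to be used until the next release date, or until all work is done.
>
> 1. let $R_a$ be the maximum, over all resources, of the total remaining size of their alive operations
> 2. give each alive operation $o$ the rate $y_o(a)/R_a$

These rates are feasible by the choice of $R_a$. If nothing else arrives, all operations complete at time $D_a:=a+R_a$. New operations only add work, so $D_a$ does not decrease from one release date to the next. Let $t$ be the last release date. The makespan is $D:=D_t$, and we have to show $D\le\frac e{e-1}\Lambda$. We may assume $D>\Lambda$.

Between consecutive release dates $a<b$, the remaining size of every released operation is multiplied by
$$\max\Big\{0,\ 1-\frac{b-a}{D_a-a}\Big\}\le\frac{D-b}{D-a}.$$
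These bounds telescope, which gives $y_o(t)\le p_o\,(D-t)/(D-r_o)$ for every operation $o$. Let $u$ be a resource attaining the maximum $R_t=D-t$. Summing over the operations of $u$ and dividing by $D-t$, we obtain
$$1\le\sum_{o\text{ of }u}\frac{p_o}{D-r_o}.$$

Sort the operations of $u$ by release date, and assign them consecutive intervals of lengths $p_o$ such that the last one ends at $\Lambda$. By the definition of $\Lambda$, the interval of $o$ starts at time $r_o$ or later. So $p_o/(D-r_o)$ is at most the integral of $1/(D-s)$ over this interval, and
$$1\le\int_0^\Lambda\frac{ds}{D-s}=\ln\frac D{D-\Lambda}.$$
This rearranges to $D\le\frac e{e-1}\Lambda$. Theorem 1.2 now follows from Lemma 2.2.

## 6 Conclusion

We showed that the optimal competitive ratio of preemptive open shop scheduling with jobs arriving over time is $1+(1-1/m)^m$ for every $m$, and that randomization does not improve it. We also determined the optimal ratio at every speed $\sigma\ge1$. The upper bound rests on a single structural property: a machine with spare capacity waits for at most $m-1$ operations, and none of them has ever been slowed down.

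Several questions remain open. With finitely many preemptions our algorithm comes arbitrarily close to the optimal ratio, and we do not know whether this ratio can be attained exactly for $m\ge3$. For separately released operations on arbitrarily many machines, our results place the optimal ratio between $1+1/e$ and $e/(e-1)$. Finally, our algorithms rely on preemption, and we leave open whether a ratio bounded away from $2$ is possible without it.
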